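\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\abs}[1]{\left|{#1}\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
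\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Distinction without fixed points]{Distinction without fixed points for representations of Arthur type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Relative Langlands duality attaches to an Arthur parameter a set of fixed points on a dual Hamiltonian space. It suggests that a representation of Arthur type is distinguished exactly when this set is not empty. We show that this is false for $p$-adic general linear groups. For every $n\ge 4$ we construct an $\Sp_{2n}(F)$-distinguished representation of Arthur type of $\GL_{2n+1}(F)$ whose parameter has no fixed point. For the variety dual to the linear period of $\GL_{2n}$ we give Iwahori-spherical examples for every $n\ge 2$. No other choice of dual space repairs the criterion. In the positive direction we prove, for both families, that a fixed point always implies distinction, and that the converse holds for parameters trivial on the Deligne $\SL_2$.
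\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, $G$ a split reductive group over $F$ and $X$ a smooth affine spherical $G$-variety. An irreducible representation of $G(F)$ is \emph{$X$-distinguished} if its contragredient is a quotient of the Schwartz space of half-densities on $X(F)$. When $X(F)=G(F)/H(F)$, this means that the representation carries a non-zero $H(F)$-invariant linear form. One would like to read this property off the parameter of the representation.

The duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} offers a way to do so. It pairs $T^*X$, when this space is hyperspherical, with a Hamiltonian space $\check M$ for the dual group $\check G$. Consider an Arthur parameter
\[
\psi:W_F\times \SL_2(\C)\times\SL_2(\C)\rightarrow \check G.
\]
We call the first copy of $\SL_2(\C)$ the Deligne $\SL_2$ and the second the Arthur $\SL_2$. The Arthur $\SL_2$ cuts out a Slodowy slice in $\check M$, and the other two factors act on this slice. Let $\Fix(\psi)$ be the set of fixed points (see \S\ref{s: fix}). Over a global field, periods of automorphic forms are conjecturally sums of $L$-values indexed by the analogous set \cite[\S 14]{BZSV}. The local counterpart is the following problem. Its unramified side is discussed in \cite[\S 9]{BZSV} and \cite{Unr}.

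\begin{question}\label{q: main}
Let $G$ be a product of general linear groups, so that $\psi$ determines a single irreducible representation $\pi_\psi$. Is it true that $\pi_\psi$ is $X$-distinguished if and only if $\Fix(\psi)\ne\emptyset$?
\end{question}

The guiding example is restriction from $\GL_{n+1}(F)$ to $\GL_n(F)$. There, the existence of a fixed point is the relevance condition of Gan, Gross and Prasad \cite{GGP}. A positive answer is then their non-tempered conjecture, proved by Chan \cite{Ch} after Gurevich \cite{Gu} had shown necessity. For classical groups the literal analogue breaks down, because a representation may lie in several Arthur packets \cite{GGP}. General linear groups are free of this difficulty.

In this paper we answer Question \ref{q: main} in the negative.

\subsection{Main Results}\label{ss: results}

Write $N=2n+r$ with $r\in\{0,1\}$ and consider the $\GL_N$-varieties
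\[
X_{2n+1}=\GL_{2n+1}/\Sp_{2n},\qquad X_{2n}=(\GL_{2n}/\Sp_{2n})\times\mathbb{A}^{2n}.
\]
They are the duals of the linear periods, that is,
\[
\check M=T^*\bigl(\GL_N(\C)/(\GL_n(\C)\times\GL_{n+r}(\C))\bigr).
\]
To a smooth representation $\pi$ of $\GL_N(F)$ we attach the representation of $\GL_{2n}(F)$
\[
\pi^\flat=\begin{cases}\pi|_{\GL_{2n}(F)} & r=1,\\ \pi\otimes\Sch(F^{2n}) & r=0.\end{cases}
\]
The action on Schwartz functions of row vectors is $(g\phi)(x)=\abs{\det g}^{1/2}\phi(xg)$. We say that $\pi$ is \emph{distinguished} if
\[
D(\pi):=\Hom_{\Sp_{2n}(F)}(\pi^\flat,\C)\ne 0.
\]
For irreducible $\pi$ this is $X_N$-distinction, by Frobenius reciprocity.

Let $S_k$ be the irreducible $k$-dimensional representation of $\SL_2(\C)$. An Arthur parameter for $\GL_N(F)$ has the form
\begin{equation}\label{eq: psi}
\psi=\bigoplus_i\phi_i\boxtimes S_{k_i},
\end{equation}
where $\phi_i$ is an irreducible representation of $W_F\times\SL_2(\C)$, bounded on $W_F$. In Lemma \ref{lem: fix} we check that $\Fix(\psi)\ne\emptyset$ if and only if
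\begin{equation}\label{eq: signs}
\sum_{k_i\ \mathrm{odd}}\varepsilon_i\dim\phi_i=r\qquad\text{for some signs }\varepsilon_i=\pm1.
\end{equation}

Set $\nu=\abs{\det}$ and let $\one_k$ be the trivial representation of $\GL_k(F)$. For a unitary cuspidal representation $\rho$, denote by $\St_2(\rho)$ the irreducible subrepresentation and by $u(\rho,2)$ the irreducible quotient of $\nu^{1/2}\rho\times\nu^{-1/2}\rho$.

\begin{theorem}\label{thmA}
{\bf Distinction without fixed points} (See \S\ref{ss: proof A}):
Let $r\in\{0,1\}$, $l\ge 0$, and let $\rho$ be an irreducible unitary cuspidal representation of $\GL_d(F)$ with $d>r$. The representation of Arthur type
\[
\one_{2l}\times u(\rho,2)\times\St_2(\rho)\times\one_r
\]
is distinguished, and its parameter has no fixed point. In particular, the answer to Question \ref{q: main} for $X_N$ is negative for every even $N\ge4$ and every odd $N\ge 9$.
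\end{theorem}

The smallest example is the representation of $\GL_4(F)$ induced from the trivial and the Steinberg representations of $\GL_2(F)$. It has Iwahori-fixed vectors.

One might suspect that the dual space, the slice or the grading has been chosen incorrectly. The next result rules this out. For a homomorphism $\tau:W_F\to\SL_2(\C)$ with open kernel and finite image, put
\[
\psi^\tau(w,g,g')=\psi(w,\tau(w),g').
\]
This is again an Arthur parameter, with the same Arthur $\SL_2$ as $\psi$.

\begin{theorem}\label{thmB}
{\bf No fixed point criterion exists} (See \S\ref{ss: proof B}):
For every even $N\ge4$ and every odd $N\ge9$ there are $\psi$ and $\tau$ such that $\pi_\psi$ is distinguished and $\pi_{\psi^\tau}$ is not.
\end{theorem}

To explain the heading, let $C$ be the centralizer of the Arthur $\SL_2$ and let $Y$ be any set with an action of $C\times\C^\times$. A point of $Y$ fixed by all the elements $(\psi(w,g,1),\abs{w}^{1/2})$ is also fixed by all the elements $(\psi^\tau(w,g,1),\abs{w}^{1/2})$. Hence distinction is not equivalent to the existence of a fixed point in any such $Y$.

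Our last result describes a part of the criterion that remains true.

\begin{theorem}\label{thmC}
Let $\psi$ be an Arthur parameter for $\GL_N(F)$, with $N$ arbitrary.
\begin{enumerate}
\item {\bf Sufficiency} (See Proposition \ref{prop: suff}): If $\Fix(\psi)\ne\emptyset$ then $\pi_\psi$ is distinguished.
\item {\bf Necessity without monodromy} (See Proposition \ref{prop: nec}): If $\psi$ is trivial on the Deligne $\SL_2$ and $\pi_\psi$ is distinguished then $\Fix(\psi)\ne\emptyset$.
\end{enumerate}
\end{theorem}

Our examples are local and ramified. They contradict neither the unramified local conjecture nor the global conjectures of \cite{BZSV}. We do not classify all distinguished representations of Arthur type.

\subsection{Proofs and Methods}

Successive Fourier expansions give a filtration of the $\Sp_{2n}(F)$-coinvariants of $\pi^\flat$, whose layers are controlled by Jacquet modules of $\pi$. The center of $\GL_{2n}(F)$ acts on these coinvariants, and we follow its action through the filtration. When $\pi$ is tempered only one layer can carry a unitary character of the center.

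Let $\delta=\St_2(\rho)$ and consider the exact sequence
\begin{equation}\label{eq: key}
0\rightarrow\delta\times\delta\times\one_r\rightarrow\nu^{1/2}\rho\times\nu^{-1/2}\rho\times\delta\times\one_r\rightarrow u(\rho,2)\times\delta\times\one_r\rightarrow0.
\end{equation}
A classical way to produce an invariant form on a Langlands quotient is to construct one on the standard module and to show that the kernel has none. It was used by Heumos and Rallis \cite[Theorem 11.1]{HR}, and for ladder representations by Mitra, Offen and Sayag \cite{MOS}. In \eqref{eq: key} the kernel is itself distinguished, so we count eigenvectors of the center instead. A deformation gives two of them on the middle term. On the kernel, the repeated factor $\delta$ makes the center act through a Jordan block, and there is at most one. Some non-zero combination of the two forms therefore descends to the quotient.

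\subsection{Related Works}

The global periods attached to $X_N$ were studied by Lu and Xi \cite{LX}, who express the periods of certain cuspidal Eisenstein series as sums over fixed points on $\check M$. Locally, Mukherjee \cite{Mu} obtains the Plancherel decompositions for $X_{2n+1}$ and for the open orbit in $X_{2n}$. He proves that a product of tempered representations of $\GL_n(F)$ and $\GL_{n+1}(F)$ is distinguished, together with an analogue in the even case. Theorem \ref{thmC}(1) extends the first of these statements to all Arthur parameters. The unfolding in \S\ref{s: unfold} is a smooth version of the chain of Fourier transforms used in \cite{Mu}, and is modeled on the Bernstein--Zelevinsky filtration. The proof of Theorem \ref{thmC} rests on \cite{Ch} and \cite{MOS}.

\subsection{Structure of the Paper}

In \S\ref{s: notn} we fix notation and state the results that we quote. The fixed points are computed in \S\ref{s: fix}. The filtration is constructed in \S\ref{s: unfold}, and in \S\ref{s: first} we deduce a hereditary property and Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{s: main}. A reader interested only in the examples with $l=0$ may skip \S\ref{s: first}.

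\section{Notation and preliminaries}\label{s: notn}

\subsection{Representations of $\GL_n(F)$}

\subsubsection{}
Let $F$ be a finite extension of $\Q_p$ with uniformizer $\varpi$ and residue cardinality $q$. Fix a non-trivial character $\psi_F$ of $F$. Put $G_n=\GL_n(F)$ and embed it in $G_{n+1}$ by $g\mapsto\diag(g,1)$. We write $\Sp_{2n}\subseteq G_{2n}$ for the isometry group of the alternating form whose only non-zero values on pairs of standard basis vectors are
\[
\langle e_i,e_{2n+1-i}\rangle=-\langle e_{2n+1-i},e_i\rangle=1,\qquad 1\le i\le n.
\]

\subsubsection{}
Representations are smooth and complex. The $(U,\eta)$-coinvariants of $\pi$ are denoted by $\pi_{U,\eta}$, or by $\pi_U$ if $\eta=1$. The central character of $\pi$ is $\omega_\pi$. We use $\times$ for normalized parabolic induction and $\Jac_{(n_1,\dots,n_k)}$ for the normalized Jacquet functor, both with respect to block upper triangular subgroups. The exact functor of Whittaker coinvariants, for any product of general linear groups, is denoted by $\Wh$.

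We use freely the geometric lemma and the compatibility of $\Wh$ with parabolic induction \cite{BZ77}. Both are functorial statements about arbitrary smooth representations. A product of irreducible unitary representations is irreducible \cite{Be}, and hence does not depend on the order of the factors.

\subsubsection{Segments}\label{sss: seg}
For a unitary cuspidal $\rho$ let $[b,e]_\rho=\{\nu^b\rho,\nu^{b+1}\rho,\dots,\nu^e\rho\}$. We allow the empty segment, $e=b-1$. Let $Z(\Delta)$ and $Z(\mathfrak m)$ be the irreducible representations attached by Zelevinsky to a segment and to a multi-set of segments. We need three facts from \cite[\S\S 3, 7]{Ze}.
\begin{itemize}
\item A non-zero Jacquet module of $Z(\Delta)$ is $Z(\Delta_1)\otimes\cdots\otimes Z(\Delta_k)$, where the $\Delta_i$ are consecutive pieces of $\Delta$ in increasing order.
\item $Z(\Delta)$ is generic only if $\Delta$ has length at most one.
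\item Every irreducible subquotient of $Z(\Delta_1)\times\cdots\times Z(\Delta_k)$ is $Z(\mathfrak n)$, where $\mathfrak n$ is obtained from $\{\Delta_1,\dots,\Delta_k\}$ by a sequence of elementary operations. Such an operation replaces two linked segments by their union and their intersection.
\end{itemize}

\subsubsection{Exponents}\label{sss: exp}
We recall Casselman's criteria \cite[\S\S III.1--III.2]{Wa}. Let $\alpha\otimes\beta$ be an irreducible subquotient of $\Jac_{(a,b)}\pi$. If $\pi$ is tempered then $\abs{\omega_\alpha(\varpi)}\le1$. If $\pi$ is square-integrable and $a,b>0$ then $\abs{\omega_\alpha(\varpi)}<1<\abs{\omega_\beta(\varpi)}$. Here square-integrable representations are understood to have a unitary central character.

The criterion for square-integrability involves only exponents, and admissible square-integrable representations are unitary. Consequently, a finite length representation of a product of general linear groups is semisimple if it has a central character and all its irreducible subquotients are square-integrable.

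\subsection{Representations of Arthur type}

\subsubsection{}
For an irreducible square-integrable $\delta$ and $k\ge0$, let $u(\delta,k)$ be the irreducible quotient of
\[
\nu^{(k-1)/2}\delta\times\nu^{(k-3)/2}\delta\times\cdots\times\nu^{-(k-1)/2}\delta.
\]
It is unitary. For cuspidal $\rho$ we have $u(\rho,k)=Z([-\frac{k-1}2,\frac{k-1}2]_\rho)$. If $\psi$ is as in \eqref{eq: psi} and $\delta_i$ has Langlands parameter $\phi_i$, then $\pi_\psi$ is the product of the $u(\delta_i,k_i)$.

\subsubsection{}
The following is one direction of the main result of \cite{Ch}. It enters only the proof of Theorem \ref{thmC}(1).

\begin{theorem}\label{thm: Chan}
Suppose that $\pi=\prod_i u(\delta_i,k_i)$ and $\pi'=\prod_iu(\delta_i,k_i')$ are representations of $G_{n+1}$ and $G_n$ respectively, where $k_i,k_i'\ge0$ and $\abs{k_i-k_i'}=1$ for all $i$. Then $\Hom_{G_n}(\pi,\pi')\ne0$.
\end{theorem}

\subsection{Results on $\Sp$-distinction}

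A representation $\sigma$ of $G_{2m}$ is \emph{$\Sp$-distinguished} if $\Hom_{\Sp_{2m}}(\sigma,\C)\neq0$. This notion differs from that of \S\ref{ss: results}, as no Schwartz space is involved. It is unaffected by twisting with a character. The representation $\one_0$ is both generic and $\Sp$-distinguished.

\begin{theorem}\label{thm: Sp}
\begin{enumerate}
\item\label{Sp one} \cite[Theorem 2.4.2]{HR} If $\sigma$ is irreducible then $\dim\Hom_{\Sp_{2m}}(\sigma,\C)\le1$.
\item\label{Sp Speh} \cite{OS} If $k$ is even then $u(\delta,k)$ is $\Sp$-distinguished.
\item\label{Sp her} \cite[Theorem 1.1(2)]{MOS} A product of $\Sp$-distinguished representations of finite length is $\Sp$-distinguished.
\item\label{Sp even} \cite[Theorem 1.1(1)]{MOS} If $Z(\mathfrak m)$ is $\Sp$-distinguished then all segments of $\mathfrak m$ have even length.
\end{enumerate}
\end{theorem}

\section{Fixed points on the dual space}\label{s: fix}

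\subsection{The slice}
The quotient $\GL_N(\C)/(\GL_n(\C)\times\GL_{n+r}(\C))$ is the set of involutions of trace $r$. Using the trace form we identify
\[
\check M=\{(\theta,\xi)\in\GL_N(\C)\times\mathfrak{gl}_N(\C):\ \theta^2=1,\ \tr\theta=r,\ \theta\xi=-\xi\theta\}.
\]
The moment map is $(\theta,\xi)\mapsto\xi$.

Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of the Arthur $\SL_2$ of $\psi$, and let $\mathfrak g^e$ be the centralizer of $e$. The slice consists of the pairs with $\xi\in f+\mathfrak g^e$. The group $W_F\times\SL_2(\C)$ acts on it by
\[
(w,g)\cdot(\theta,\xi)=(\Ad(a)\theta,\ \abs{w}\Ad(a)\xi),\qquad a=\psi\bigl(w,g,\diag(\abs w^{1/2},\abs w^{-1/2})\bigr),
\]
and $\Fix(\psi)$ is the set of fixed points.

\subsection{The sign condition}

\begin{lemma}\label{lem: fix}
The set $\Fix(\psi)$ is non-empty if and only if \eqref{eq: signs} holds.
\end{lemma}
\begin{proof}
Take $g=1$ and $\abs w\ne1$. The operator $\abs w\Ad(a)$ fixes $f$. Since $\psi(W_F)$ is bounded, its eigenvalues on $\mathfrak g^e$ have absolute values $\abs w^{1+i/2}$ with $i\ge0$. A fixed point therefore has $\xi=f$. Furthermore, the eigenspaces of $h$ are obtained by grouping those of $a$ according to absolute value. Thus a matrix commuting with $a$ commutes with $h$. It follows that $\Fix(\psi)$ is the set of involutions $\theta$ of trace $r$ that commute with $h$ and with $\psi(W_F\times\SL_2(\C)\times1)$, and anti-commute with $f$.

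Let $\theta_0$ act on each $S_k$ by $+1,-1,+1,\dots$ on the successive weight lines. It anti-commutes with $f$. Its trace on $S_k$ is $1$ for odd $k$ and $0$ for even $k$. A matrix $\theta$ has the commutation properties above if and only if $\theta\theta_0$ commutes with $h$, $f$ and $\psi(W_F\times\SL_2(\C)\times 1)$, that is, with the whole image of $\psi$. This means that on each isotypic component $(\phi\boxtimes S_k)\otimes U$ we have $\theta=1\otimes\theta_0\otimes\theta_U$. Such a $\theta$ is an involution exactly when all the $\theta_U$ are, and its trace is $\sum_{k\ \mathrm{odd}}\dim\phi\cdot\tr\theta_U$. The eigenvalues of the $\theta_U$ are the signs in \eqref{eq: signs}.
\end{proof}

\section{Unfolding the symplectic coinvariants}\label{s: unfold}

Fix $n$ and let $P=G_{2n}\ltimes F^{2n}$ be the subgroup of $G_{2n+1}$ of matrices with last row $(0,\dots,0,1)$. From now on, for $0\le j\le n$ we write $m=n-j$.

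\subsection{A chain of subgroups}

\subsubsection{}
Let $U_j$ be the unipotent radical of the standard parabolic subgroup of $G_{2n+1}$ of type $(1^j,2m,1^{j+1})$. Set
\[
H_j=\{\diag(I_j,h,I_{j+1}):h\in\Sp_{2m}\},\qquad
\eta_j(u)=\psi_F\Bigl(\sum_{i=1}^{j-1}u_{i,i+1}+\sum_{i=2n-j+1}^{2n}u_{i,i+1}\Bigr).
\]
Then $\eta_j$ is a character of $U_j$ fixed by $H_j$. Put $V_0=1$, and for $j\ge1$ put
\[
Y_j=H_{j-1}\cap U_j,\qquad V_j=Y_jU_{j-1}\subseteq U_j.
\]
All these groups lie in $P$. The element
\[
t=\diag(\varpi^2I_n,I_{n+1})
\]
is a symplectic similitude. It normalizes $H_j$, $U_j$ and $V_j$. It fixes $\eta_j$, because the entry $u_{n,n+1}$ never occurs in $\eta_j$.

\subsubsection{}
For a column $y\in F^{2m}$, let $u_j(y)\in U_j$ have $y$ in rows $j+1,\dots,2n-j$ of column $2n-j+1$, and no other non-zero entry off the diagonal.

\begin{lemma}\label{lem: groups}
\begin{enumerate}
\item The group $V_j$ is normal in $H_jU_j$, and $u_j$ induces an isomorphism from $F^{2m}$ onto $A_j:=U_j/V_j$. Under it $H_j$ acts by the standard representation and $t$ acts by $t_0=\diag(\varpi^2I_m,I_m)$.
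\item Let $j<n$. The character $\chi_j=\eta_j^{-1}\cdot\eta_{j+1}|_{U_j}$ is trivial on $V_j$ and equals $y\mapsto\psi_F(y_{2m})$ on $A_j$. Its stabilizer in $H_j$ is $H_{j+1}Y_{j+1}$, and $\eta_{j+1}$ is trivial on $Y_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ we have $A_0=U_0=F^{2n}$ and $\chi_0(u)=\psi_F(u_{2n,2n+1})$. For $j\ge1$, identify $U_j/U_{j-1}$ with the group of matrices
\[
\begin{pmatrix}1&x&z\\&I_{2m}&y\\&&1\end{pmatrix}\in G_{2m+2}.
\]
Such a matrix is symplectic if and only if $xv+\langle v,y\rangle=0$ for all $v\in F^{2m}$. Hence $Y_j$ is the kernel of the $H_j$-equivariant homomorphism $(x,y,z)\mapsto x+\langle\cdot,y\rangle$ onto the dual of $F^{2m}$. This gives (1).

In these coordinates $\chi_j$ is $\psi_F(x_1+y_{2m})$. Taking $v=e_1$ shows that it is trivial on $Y_j$. For every $j<n$, the stabilizer of $\chi_j$ consists of the $h\in\Sp_{2m}$ with last row $(0,\dots,0,1)$, and these form $H_{j+1}Y_{j+1}$. Finally, none of the entries in $\eta_{j+1}$ lies in the middle block of $H_j$.
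\end{proof}

\subsection{The filtration}

\subsubsection{}
Let $\Pi$ be a representation of $P$. Define
\[
\Pi_j=\Pi_{V_j,\eta_j},\qquad \overline\Pi_j=\Pi_{U_j,\eta_j},\qquad M_j=(\Pi_j)_{H_j},\qquad Q_j=(\overline\Pi_j)_{H_j}.
\]
Then $M_0=\Pi_{\Sp_{2n}}$. Since $V_n=U_n$ and $H_n=1$, we have $M_n=Q_n=\overline\Pi_n$.

The element
\[
z_j=\diag(\varpi^2I_j,\varpi I_{2m},I_{j+1})
\]
lies in $tH_j$ and commutes with $H_j$. Put $b_j=n(n+1)-m(m+1)$, and let $Z_j$ be the operator $q^{b_j}z_j$ on $\Pi_j$ and on $\overline\Pi_j$. On $M_j$ and $Q_j$ it induces the same operator as $q^{b_j}t$. We denote this operator by $T$ for all $j$. On $M_0$ it is the action of $\varpi I_{2n}\in G_{2n}$.

\subsubsection{}
We allow a commutative $\C$-algebra $\OO$ to act on $\Pi$ by $P$-endomorphisms. All the spaces above are then $\OO$-modules.

\begin{proposition}\label{prop: unfold}
Let $0\le j<n$.
\begin{enumerate}
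\item There is an exact sequence of $\OO[T]$-modules
\[
M_{j+1}\xrightarrow{\ \iota_j\ }M_j\longrightarrow Q_j\longrightarrow0.
\]
\item If $p$ is a polynomial over $\OO$ with $p(Z_j)\overline\Pi_j=0$, then there is an $\OO[T]$-linear map $\kappa_j:M_j\to M_{j+1}$ such that $\kappa_j\iota_j=p(T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
After twisting the action of $U_j$ by $\eta_j^{-1}$, the space $\Pi_j$ is a representation of $H_j\ltimes A_j$. Its $A_j$-coinvariants are $\overline\Pi_j$. Let $\Pi_j^0$ be the kernel of $\Pi_j\to\overline\Pi_j$.

By the dictionary between representations of $A_j$ and $\ell$-sheaves on its dual group \cite[\S\S 1, 2, 5]{BZ76}, $\Pi^0_j$ is the space of compactly supported sections of an $H_j$-equivariant sheaf on the set of non-trivial characters of $A_j$. This set is the $H_j$-orbit of $\chi_j$. Put $R=H_{j+1}Y_{j+1}$. By Lemma \ref{lem: groups}, as a representation of $H_j$, the space $\Pi_j^0$ is compactly induced from the representation $(\Pi_j)_{A_j,\chi_j}$ of $R$. By the same lemma, the $R$-coinvariants of the latter are $M_{j+1}$.

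Let $\operatorname{pr}:\Pi_j\to M_{j+1}$ be the projection. Both $R$ and $H_j$ are unimodular, so
\[
I(v)=\int_{R\backslash H_j}\operatorname{pr}(hv)\,dh
\]
defines an isomorphism $(\Pi_j^0)_{H_j}\to M_{j+1}$. Taking $H_j$-coinvariants in $0\to\Pi_j^0\to\Pi_j\to\overline\Pi_j\to0$ gives the sequence in (1).

We check that $T$ is respected. The last row $x$ of $h\in\Sp_{2m}$ identifies $R\backslash H_j$ with $F^{2m}\setminus\{0\}$, and the invariant measure with the additive Haar measure. The last row of $t_0^{-1}ht_0$ is $xt_0$. Therefore
\[
I(tv)=t\int_{R\backslash H_j}\operatorname{pr}(t^{-1}ht\,v)\,dh=\abs{\det t_0}^{-1}\,tI(v)=q^{2m}\,tI(v).
\]
Since $b_{j+1}=b_j+2m$, part (1) follows.

Under the assumption of (2), the operator $p(Z_j)$ maps $\Pi_j$ into $\Pi_j^0$ and commutes with $H_j$ and $Z_j$. Let $\kappa_j$ be the map it induces on $H_j$-coinvariants, followed by $I$. It has the required properties.
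\end{proof}

\subsection{The layers as Jacquet modules}

\subsubsection{}
Let $\pi$ be a representation of $G_{2n+r}$. We regard $\pi^\flat$ as a representation of $P$. For $r=1$ it is the restriction of $\pi$. For $r=0$ we let $u_0(y)$ act trivially on $\pi$, and on $\Sch(F^{2n})$ as multiplication by $x\mapsto\psi_F(xy)$. We write $M_j(\pi)$ and $Q_j(\pi)$ for the spaces attached to $\Pi=\pi^\flat$.

\begin{lemma}\label{lem: layers}
For $\Pi=\pi^\flat$, the $H_j$-module $\overline\Pi_j$ is naturally the space of Whittaker coinvariants of $\Jac_{(j,2m,j+r)}\pi$ with respect to the first and third factors. The operator $Z_j$ corresponds to $q^{-m}$ times the action of the central element $(\varpi^2I_j,\varpi I_{2m},I_{j+r})$.
\end{lemma}
\begin{proof}
For $r=1$ the first claim is transitivity of coinvariants. The square root of the modulus character of type $(j,2m,j+1)$ takes at $z_j$ the value
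\[
q^{-j(2m+j+1)-m}=q^{-n(n+1)+m^2}.
\]
Multiplying by $q^{b_j}$ gives $q^{-m}$.

For $r=0$, first take coinvariants with respect to $(U_0,\eta_j|_{U_0})$. This evaluates Schwartz functions at $0$ if $j=0$, and at $(0,\dots,0,1)$ if $j\ge1$. The result is the restriction of $\nu^{1/2}\pi$ to the stabilizer of that vector, a group which contains $H_j$, $z_j$ and $U_j\cap G_{2n}$. The first claim follows as before. At $z_j$, the square root of the modulus character of type $(j,2m,j)$ is $q^{-n^2+m^2}$, and $\nu^{1/2}$ is $q^{-n}$. Their product is again $q^{-n(n+1)+m^2}$.
\end{proof}

\subsubsection{}
The space $D(\pi)$ is dual to $M_0(\pi)$. For $c\in\C$ let
\[
D_c(\pi)=\{\ell\in D(\pi):\ell\circ\pi^\flat(\varpi I_{2n})=c\,\ell\}.
\]
It is dual to $M_0(\pi)/(T-c)M_0(\pi)$.

\begin{corollary}\label{cor: layers}
Let $\pi$ be a representation of $G_{2n+r}$ of finite length.
\begin{enumerate}
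\item\label{cor fin} The space $D(\pi)$ is finite dimensional.
\item\label{cor nec} If $\pi$ is distinguished then, for some $j$, the module $\Jac_{(j,2m,j+r)}\pi$ has an irreducible subquotient $\alpha\otimes\beta\otimes\gamma$ with $\alpha,\gamma$ generic and $\beta$ $\Sp$-distinguished.
\item\label{cor temp} If $\pi$ is tempered and $\abs c=1$ then $\dim D_c(\pi)\le\dim M_n(\pi)/(T-c)M_n(\pi)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition \ref{prop: unfold}, $M_0(\pi)$ has a filtration whose layers are quotients of the $Q_j(\pi)$. By Lemma \ref{lem: layers} and right exactness, $Q_j(\pi)$ has a filtration whose layers are quotients of the spaces $\Wh(\alpha)\otimes\beta_{\Sp_{2m}}\otimes\Wh(\gamma)$, where $\alpha\otimes\beta\otimes\gamma$ runs over the composition factors of $\Jac_{(j,2m,j+r)}\pi$. These spaces have dimension at most one, by Theorem \ref{thm: Sp}\eqref{Sp one}. This proves the first two parts.

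On such a layer $T$ acts by $q^{-m}\omega_\alpha(\varpi)^2\omega_\beta(\varpi)$. If $\pi$ is tempered then $\abs{\omega_\alpha(\varpi)}\le1$ and $\abs{\omega_\alpha(\varpi)\omega_\beta(\varpi)}\le1$ by \S\ref{sss: exp}. Hence
\begin{equation}\label{eq: small}
\abs{q^{-m}\omega_\alpha(\varpi)^2\omega_\beta(\varpi)}<1\qquad\text{for }j<n.
\end{equation}
So $T-c$ is invertible on $Q_j(\pi)$ for $j<n$, and each $\iota_j$ is surjective modulo $T-c$.
\end{proof}

\section{First applications of the unfolding}\label{s: first}

\subsection{A hereditary property}

\subsubsection{}
The representation $\pi^\flat$ is usually of infinite length. The next lemma lets us apply Theorem \ref{thm: Sp}\eqref{Sp her} nonetheless.

\begin{lemma}\label{lem: fin quot}
If $\pi$ is distinguished and of finite length, then $\pi^\flat$ has an $\Sp$-distinguished quotient of finite length.
\end{lemma}
\begin{proof}
The Bernstein center of $G_{2n}$ acts on the non-zero finite dimensional space $D(\pi)$. Let $\ell$ be a common eigenvector. Let $\sigma$ be the image of $\pi^\flat$ in $C^\infty(\Sp_{2n}\backslash G_{2n})$ under $v\mapsto(g\mapsto\ell(gv))$. It is $\Sp$-distinguished, and the Bernstein center acts on it by a character.

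The representations on which the center acts by a given character form the module category of a finite dimensional algebra \cite{BD}. By Theorem \ref{thm: Sp}\eqref{Sp one} the socle of $\sigma$ is multiplicity free, hence of finite length. As $\sigma$ embeds in the injective hull of its socle in this category, it has finite length.
\end{proof}

\begin{proposition}\label{prop: her}
Let $\pi$ and $\sigma'$ be of finite length. If $\pi$ is distinguished and $\sigma'$ is $\Sp$-distinguished, then $\sigma'\times\pi$ is distinguished.
\end{proposition}
\begin{proof}
Let $\sigma'$ be a representation of $G_{2l}$. There is a surjection
\[
(\sigma'\times\pi)^\flat\longrightarrow\nu^{1/2}\sigma'\times\pi^\flat.
\]
For $r=1$ it is restriction of sections to the closed $G_{2l+2n}$-orbit through the base point of the Grassmannian. For $r=0$, move $\Sch(F^{2l+2n})$ inside the induction and restrict Schwartz functions to $0\oplus F^{2n}$, a subspace stable under the parabolic subgroup. With $\sigma$ as in Lemma \ref{lem: fin quot}, the target surjects onto $\nu^{1/2}\sigma'\times\sigma$. This is $\Sp$-distinguished by Theorem \ref{thm: Sp}\eqref{Sp her}.
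\end{proof}

\subsection{A fixed point implies distinction}

\begin{proposition}\label{prop: suff}
If $\psi$ satisfies \eqref{eq: signs} then $\pi_\psi$ is distinguished.
\end{proposition}
\begin{proof}
By Proposition \ref{prop: her} and Theorem \ref{thm: Sp}\eqref{Sp Speh}, we may discard the factors with even $k_i$. Assume then that all $k_i$ are odd, and that $n>0$, the case $n=0$ being trivial. Put $\pi=\pi_\psi$ and $\sigma=\prod_iu(\delta_i,k_i-\varepsilon_i)$. By \eqref{eq: signs}, $\sigma$ is a representation of $G_{2n}$, and by Theorem \ref{thm: Sp} it is $\Sp$-distinguished. It suffices to show that $\Hom_{G_{2n}}(\pi^\flat,\sigma)\ne0$. For $r=1$ this is Theorem \ref{thm: Chan}.

Let $r=0$. Choose a unitary character $\chi$ of $F^\times$ such that $\nu^{1/2}\chi$ is not in the cuspidal support of $\sigma$. The decomposition of projective space into an affine space and a hyperplane, followed by a Fourier transform on the affine space, gives an exact sequence
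\[
0\rightarrow\pi^\flat\rightarrow(\chi\times\pi)|_{G_{2n}}\rightarrow\nu^{1/2}\chi\times(\pi|_{G_{2n-1}})\rightarrow0.
\]
By Theorem \ref{thm: Chan} there is a non-zero map from the middle term to $\sigma$. By second adjointness and the choice of $\chi$, there is none from the last term. The map is therefore non-zero on $\pi^\flat$.
\end{proof}

\subsection{Parameters trivial on the Deligne $\SL_2$}

\begin{proposition}\label{prop: nec}
Let $\pi=\prod_iu(\rho_i,k_i)$, where $\rho_i$ is a unitary cuspidal representation of $G_{d_i}$. If $\pi$ is distinguished then $\sum_{k_i\ \mathrm{odd}}\varepsilon_id_i=r$ for some signs $\varepsilon_i$.
\end{proposition}
\begin{proof}
Let $\alpha\otimes\beta\otimes\gamma$ be as in Corollary \ref{cor: layers}\eqref{cor nec}. By the geometric lemma, it arises by cutting the segment of each $u(\rho_i,k_i)$ into three consecutive pieces. Since $\alpha$ and $\gamma$ are generic, the first and last pieces have lengths $x_i,y_i\in\{0,1\}$. Comparing degrees gives $\sum_i(x_i-y_i)d_i=-r$. The middle piece is
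\[
\Delta_i=\bigl[-\tfrac{k_i-1}2+x_i,\ \tfrac{k_i-1}2-y_i\bigr]_{\rho_i}.
\]
Write $\Delta_i=[a_i,e_i]_{\rho_i}$ and $s_i=a_i+e_i$, keeping track of the end points even for empty segments. Then
\begin{equation}\label{eq: inv}
e_i\in\tfrac{k_i-1}2+\Z,\qquad s_i\in\{-1,0,1\},\qquad\sum_is_id_i=-r.
\end{equation}

These conditions survive an elementary operation. Indeed, if $[a,e]_\rho$ and $[a',e']_\rho$ are linked with $a<a'$, then $a'+e'\ge a+e+2$. So the two sums are $-1$ and $1$, and $(a',e')=(a+1,e+1)$. The union $[a,e+1]_\rho$ and the intersection $[a+1,e]_\rho$ both have sum $0$.

By \S\ref{sss: seg} we may therefore assume that $\beta$ is $Z$ of a family $(\Delta_i)$ satisfying \eqref{eq: inv}. The length of $\Delta_i$ is $2e_i+1-s_i\equiv k_i-s_i\pmod 2$. It is even by Theorem \ref{thm: Sp}\eqref{Sp even}. Hence $s_i=0$ for even $k_i$ and $s_i=\pm1$ for odd $k_i$. Take $\varepsilon_i=-s_i$.
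\end{proof}

Together with Lemma \ref{lem: fix}, Propositions \ref{prop: suff} and \ref{prop: nec} prove Theorem \ref{thmC}.

\section{Distinguished representations with no fixed point}\label{s: main}

Fix $r\in\{0,1\}$ and an irreducible unitary cuspidal representation $\rho$ of $G_d$. Until \S\ref{ss: proof A} we put
\[
n=2d,\qquad\delta=\St_2(\rho),\qquad c=\omega_\delta(\varpi)^2.
\]
Note that $\omega_\delta=\omega_\rho^2$ and $\abs c=1$. We estimate $D_c$ on the first two terms of \eqref{eq: key}.

\subsection{An upper bound for the kernel}

\begin{proposition}\label{prop: upper}
We have $\dim D_c(\delta\times\delta\times\one_r)\le1$.
\end{proposition}
\begin{proof}
The representation $\pi=\delta\times\delta\times\one_r$ is irreducible and tempered. By Lemma \ref{lem: layers}, $M_n(\pi)=\Wh(\Jac_{(n,n+r)}\pi)$, and $T$ is induced by the central element $z=(\varpi^2I_n,I_{n+r})$. Let $J$ be the direct summand of $\Jac_{(n,n+r)}\pi$ on which the generalized eigenvalues of $z$ have absolute value one.

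By \S\ref{sss: exp}, a term of the geometric lemma contributes to $J$ only if neither copy of $\delta$ is cut. As $n\ge2$, the first block then consists of exactly one copy of $\delta$. So $J$ has length two, and both composition factors are the generic representation $\delta\otimes(\delta\times\one_r)$. Thus $\Wh(J)$ is two dimensional, and $c$ is the only eigenvalue of $T$ on it. By Corollary \ref{cor: layers}\eqref{cor temp}, it is enough to show that $T\ne c$ on $\Wh(J)$.

Suppose that $T=c$ there. By exactness of $\Wh$, the image of the endomorphism $z-c$ of $J$ has no generic subquotient. Hence $z=c$ on $J$.

Let $L=G_n\times G_n\times G_r$, and let $J'$ be the direct summand of $\Jac_{(n,n,r)}\pi$ on which the center of $L$ has unitary generalized eigencharacters. (For $r=0$ we have $J'=J$.) As above, $J'$ has length two, with both composition factors equal to $\delta\otimes\delta\otimes\one_r$. The following central elements of $L$ act on $J'$ by scalars.
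\begin{itemize}
\item The element $z$, because $J'$ is a summand of a Jacquet module of $J$.
\item The center of $G_{2n+r}$, because $\pi$ is irreducible.
\item The maximal compact subgroup of the center, because it acts semisimply.
\item The factor $G_r$. For $r=1$, the summand of $\Jac_{(2n,1)}\pi$ on which $G_1$ has unitary generalized eigencharacters is the irreducible representation $(\delta\times\delta)\otimes\one_1$, and $J'$ is a summand of its Jacquet module.
\end{itemize}
These elements generate a subgroup of finite index in the center of $L$. The center acts on $J'$ by a character times unipotent operators, and a unipotent operator of finite order is trivial. So $J'$ has a central character, and by \S\ref{sss: exp} it is semisimple. Frobenius reciprocity now gives
\[
\dim\End_{G_{2n+r}}(\pi)=\dim\Hom_L(J',\delta\otimes\delta\otimes\one_r)=2.
\]
This contradicts the irreducibility of $\pi$.
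\end{proof}

\subsection{A lower bound for the standard module}

For $s\in\C$ let
\[
E_s=\nu^s\rho\times\nu^{-s}\rho\times\delta\times\one_r.
\]

\begin{proposition}\label{prop: lower}
We have $\dim D_c(E_s)\ge2$ for every $s\in\C$.
\end{proposition}
\begin{proof}
Let $\OO=\C[q^s,q^{-s}]$, a ring of Laurent polynomials, and let $\mathfrak m_s$ be the maximal ideal of evaluation at $s$. Viewing $\nu^{\pm s}$ as characters with values in $\OO^\times$, we obtain an $\OO[G_{2n+r}]$-module $\EE$ with $\EE/\mathfrak m_s\EE=E_s$. Put
\[
B_j=M_j(\EE)/(T-c)M_j(\EE).
\]
Coinvariants commute with quotients, so
\begin{equation}\label{eq: fibre}
B_j/\mathfrak m_sB_j=M_j(E_s)/(T-c)M_j(E_s).
\end{equation}

\emph{Step 1: comparison of $B_0$ and $B_n$.} The geometric lemma gives a finite $\OO$-stable filtration of $\Jac_{(j,2m,j+r)}\EE$. Each non-zero layer is parabolically induced from a fixed irreducible representation twisted by an $\OO^\times$-valued unramified character. On the $i$th layer, the central element $(\varpi^2I_j,\varpi I_{2m},I_{j+r})$ acts by some $a_{j,i}\in\OO$. By Lemma \ref{lem: layers}, the polynomial
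\[
p_j(x)=\prod_i(x-q^{-m}a_{j,i})
\]
satisfies the hypothesis of Proposition \ref{prop: unfold}(2).

The representation $E_0$ is tempered. By \eqref{eq: small}, for $j<n$ the value of $q^{-m}a_{j,i}$ at $s=0$ has absolute value less than one. Hence $a=\prod_{j<n}p_j(c)$ is a non-zero element of $\OO$. Composing the maps $\iota_j$, and likewise the maps $\kappa_j$, we get $\OO$-linear maps $\iota:B_n\to B_0$ and $\kappa:B_0\to B_n$ with $\kappa\iota=a$. The image $B=\kappa(B_0)$ therefore satisfies
\begin{equation}\label{eq: sandwich}
aB_n\subseteq B\subseteq B_n.
\end{equation}

\emph{Step 2: the rank of $B_n$.} We have $M_n(\EE)=\Wh(\Jac_{(n,n+r)}\EE)$. Since $\Wh$ is compatible with parabolic induction, each layer of the above filtration contributes a free $\OO$-module of rank at most one. So $B_n$ is finitely generated.

Let $s$ be purely imaginary. Then $\sigma_s=\nu^s\rho\times\nu^{-s}\rho$ is irreducible and generic. It has central character $\omega_\delta$ and is not isomorphic to $\delta$. Since
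\[
E_s\simeq\sigma_s\times(\delta\times\one_r)\simeq\delta\times(\sigma_s\times\one_r),
\]
Frobenius reciprocity shows that $\sigma_s\otimes(\delta\times\one_r)$ and $\delta\otimes(\sigma_s\times\one_r)$ are quotients of $\Jac_{(n,n+r)}E_s$. They are irreducible and inequivalent, so their direct sum is a quotient too. Both are generic, and $(\varpi^2I_n,I_{n+r})$ acts on both by $c$. By \eqref{eq: fibre}, $\dim B_n/\mathfrak m_sB_n\ge2$. This holds at infinitely many maximal ideals, so $B_n$ has rank at least two.

\emph{Step 3: specialization.} By \eqref{eq: sandwich}, $B$ is a finitely generated $\OO$-module of rank at least two. Thus $\dim B/\mathfrak m_sB\ge2$ for every $s\in\C$. This space is a quotient of $B_0/\mathfrak m_sB_0$, whose dual is $D_c(E_s)$ by \eqref{eq: fibre}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{ss: proof A}

\subsubsection{}
The functor $\pi\mapsto\pi^\flat$ is exact, so \eqref{eq: key} yields an exact sequence
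\[
0\rightarrow D_c(u(\rho,2)\times\delta\times\one_r)\rightarrow D_c(E_{1/2})\rightarrow D_c(\delta\times\delta\times\one_r).
\]
By Propositions \ref{prop: upper} and \ref{prop: lower} the last map is not injective. Hence $u(\rho,2)\times\delta\times\one_r$ is distinguished. By Proposition \ref{prop: her}, so is $\one_{2l}\times u(\rho,2)\times\delta\times\one_r$.

\subsubsection{}
Let $\phi$ be the Langlands parameter of $\rho$. With the factors listed in the order Weil, Deligne, Arthur, and with $S_0=0$, this representation has parameter
\begin{equation}\label{eq: example}
\psi=(1\boxtimes S_1\boxtimes S_{2l})\oplus(\phi\boxtimes S_1\boxtimes S_2)\oplus(\phi\boxtimes S_2\boxtimes S_1)\oplus(1\boxtimes S_1\boxtimes S_r).
\end{equation}
The left hand side of \eqref{eq: signs} takes only the values $\pm2d\pm r$. If $d>r$, none of them equals $r$, and $\Fix(\psi)=\emptyset$ by Lemma \ref{lem: fix}. Finally, take $d=1+r$. Then $N=2l+4d+r$ runs over all even $N\ge4$ for $r=0$, and over all odd $N\ge9$ for $r=1$. \qed

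\subsection{Proof of Theorem \ref{thmB}}\label{ss: proof B}

\subsubsection{}
We first choose suitable representations of the Weil group.

\begin{lemma}\label{lem: dihedral}
There are irreducible representations $\phi,\tau:W_F\to\SL_2(\C)$, with open kernel and finite image, such that $\phi\otimes\tau$ is irreducible.
\end{lemma}
\begin{proof}
Let $K/F$ be a quadratic extension with quadratic character $\omega_{K/F}$, and let $\chi$ be a character of $K^\times$ extending $\omega_{K/F}$. The group $K^\times/F^\times$ is compact and has an open subgroup isomorphic to $\Z_p^{[F:\Q_p]}$. So $\chi$ has finite order, and this order can be made arbitrarily large. The Galois conjugate of $\chi$ is $\chi^{-1}$. The representation $\Ind\chi$ of $W_F$ has trivial determinant, and
\[
\End(\Ind\chi)=1\oplus\omega_{K/F}\oplus\Ind\chi^2.
\]
If $\chi^2$ has order $k>2$, then $\Ind\chi$ and $\Ind\chi^2$ are irreducible, and the image of the latter has order $2k$.

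Construct $\phi$ and $\tau$ in this way, using different fields $K$ and different values $k>2$. Then $\End\phi$ and $\End\tau$ have only the trivial constituent in common, and so $\phi\otimes\tau$ is irreducible.
\end{proof}

\subsubsection{}
Let $\tau$ be as in Lemma \ref{lem: dihedral}. For odd $N$ take $\phi$ as in the lemma, and for even $N$ take $\phi=1$. In both cases $d=\dim\phi=1+r$ and $\phi\otimes\tau$ is irreducible. Let $\psi$ be the parameter \eqref{eq: example} of dimension $N$. By Theorem \ref{thmA}, $\pi_\psi$ is distinguished.

The parameter $\psi^\tau$ is obtained from $\psi$ by replacing $\phi\boxtimes S_2\boxtimes S_1$ with $(\phi\otimes\tau)\boxtimes S_1\boxtimes S_1$. Hence
\[
\pi_{\psi^\tau}=\one_{2l}\times u(\rho,2)\times\rho'\times\one_r,
\]
where $\rho'$ is a unitary cuspidal representation of $G_{2d}$. Since $\pm2d\pm r\ne r$, Proposition \ref{prop: nec} shows that $\pi_{\psi^\tau}$ is not distinguished. \qed

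\begin{remark}
The proof shows where the Deligne $\SL_2$ matters. The kernel of $\nu^{1/2}\rho\times\nu^{-1/2}\rho\to u(\rho,2)$ is $\St_2(\rho)$. When the neighboring factor is also $\St_2(\rho)$, the Jacquet module in Proposition \ref{prop: upper} does not split and an eigenvector is lost. The cuspidal representation $\rho'$ has the same degree and central character as $\St_2(\rho)$, but it produces no such coincidence.
\end{remark}

\end{document}
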